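# Noisy-device-enhanced simulation with polynomial training cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noisy-device-enhanced classical simulation (NDE-CS) estimates the ideal output of an $n$-qubit circuit with $L$ Pauli rotations. It uses noisy runs of that circuit and of classically simulable circuits with the same layout. The existing worst-case guarantees for this approach assume angle-independent noise and exact agreement on exponentially many circuits. Here we remove both assumptions. We show that $L+1$ probe circuits, each with at most one rotation switched on, determine the noisy target under general Markovian noise. We then give a polynomial-cost protocol for noise generated by $K$ unknown Pauli operators of any weight. The rates may depend arbitrarily on each gate's angle, and over-rotation, preparation and readout errors are allowed. At total noise strength $\Lambda$, and with angles bounded away from the Clifford values, error $\varepsilon$ is reached with $\tilde O(nL^3K^2e^{4\Lambda}/\varepsilon^2)$ training shots and $O(e^{4\Lambda}/\varepsilon^2)$ target shots. For angle-independent noise, $L+1$ Clifford circuits suffice and one training stage serves all angles.

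## I. Introduction

Present quantum processors can run circuits that are hard to simulate, but noise biases their outputs. Classical computers are exact on Clifford circuits, but the cost of known methods grows exponentially with the number of non-Clifford gates. This has led to protocols that use simulable circuits to learn how the output of a hard circuit should be corrected [1–6].

Zhang, Wei and Wei introduced NDE-CS [1], which fits the noisy target by a linear combination of noisy Clifford circuits with the same layout. They proved that the fit remains valid without noise if it is exact for all $4^{nL}$ patterns of inserted Pauli gates. The more recent target-equivalent noise learning (TENL) [2] fits a sparse Pauli–Lindblad model with preselected low-weight generators. Its theorem assumes exact agreement on all $4^L$ Clifford-angle circuits, and finite training sets are studied numerically. Both theorems require noise that does not depend on the rotation angles.

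Other guarantees have different limitations. Neighbor-informed learning [5] has a finite-sample bound, but for the mean squared error over random angles. Quantum-enhanced Pauli propagation [6] removes its bias as the Clifford expansion is taken to higher order, which can require exponentially many circuits.

These results leave a basic question open. *Can a polynomial amount of data from simulable circuits guarantee the answer for a given target, even if the noise generators are unknown and the noise changes with the angles?*

In this work, we show that it can. We train on $L+1$ *probes*, obtained from the target by setting all rotation angles, or all but one, to zero. We prove that a gatewise correction that repairs the probes also repairs the target. We then show how to find such a correction efficiently, with sampling overhead at most $e^{4\Lambda}$. This is the overhead of probabilistic error cancellation (PEC) when the noise is known exactly [7,8]. The only operation needed beyond those of Ref. [1] is a choice of product Pauli bases for preparation and readout during training.

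Several ingredients come from earlier work. Correcting a non-Clifford gate with Paulis inserted on both sides is the Pauli shaping of Layden, Mitchell and Siva [9], who learn the noise of a two-qubit gate by repeating it. Our reconstruction formula is in the spirit of linear gate set tomography [10]. That cancellation needs the noise only up to a gauge, which can be chosen to lower the overhead, is known from Refs. [11,12]. Fitting logarithms of Pauli eigenvalues follows Refs. [2,13], and we find the generators by standard Walsh–Hadamard hashing [14,15]. What is new is the reduction to single-rotation probes, and the resulting end-to-end bound for unknown, angle-dependent noise.

Section II defines the model, and Section III introduces the probes. Section IV presents the protocol and its guarantees. Section V compares it with earlier methods, and Section VI concludes. The theorems are proved in the Supplementary Material.

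## II. Preliminaries

### A. Circuit model

As in Ref. [1], the target is $U_L\cdots U_1$, where $U_l=e^{-i\theta_lP_l/2}C_l$, $C_l$ is a Clifford gate and $P_l\neq I$ is a Pauli operator. Rotations by multiples of $\pi/2$ are counted as part of the $C_l$, so that

$$\kappa=\min_l\,\min\{|\sin\theta_l|,|\cos\theta_l|\}>0 .$$

We label Paulis $W_s$ by $s\in V=\mathbb F_2^{2n}$. We write $\langle s,e\rangle=1$ if $W_s$ and $W_e$ anticommute and $\langle s,e\rangle=0$ otherwise, and $\mathcal P_e$ for conjugation by $W_e$. The entry $(s,s')$ of a linear map $\mathcal A$ is $2^{-n}\mathrm{Tr}[W_s\mathcal A(W_{s'})]$.

We work in the frame obtained by undoing $C_l\cdots C_1$ after gate $l$. This change of frame is efficiently computable and maps Paulis to Paulis. Gate $l$ becomes a rotation channel $\mathcal R_l$ about a Pauli with label $q_l\ne0$, and the ideal target is $\mathcal U=\mathcal R_L\cdots\mathcal R_1$. The only nonzero entries of $\mathcal R_l$ are $(s,s+bq_l)$ with $(s,b)$ in

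$$E_l=\{(s,b)\in V\times\mathbb F_2:\ b=0\ \text{ or }\ \langle s,q_l\rangle=1\}.$$

These entries equal $1$, $\cos\theta_l$ or $\pm\sin\theta_l$.

The device always runs the full circuit. Each gate is either *on*, at angle $\theta_l$, or *off*, at angle $0$ with $C_l$ still applied. The corresponding noisy maps are $\mathcal A_l$ and $\mathcal B_l$. They do not depend on the settings of other gates, which is what we mean by Markovian.

The device prepares product Pauli eigenstates and measures in product Pauli bases. Its preparation noise $\mathcal B_0$ and readout noise $\mathcal B_{L+1}$ are the same in every run. As in Ref. [1], inserted Paulis add no noise.

### B. Pauli insertions and noise model

For a real function $r$ on $V\times\mathbb F_2$, let

$$\hat r(s,b)=\sum_{e,\sigma}r(e,\sigma)(-1)^{\langle e,s\rangle+\sigma b}.$$

Fix $x_l$ with $\langle x_l,q_l\rangle=1$. At gate $l$, we let $r$ act by Pauli insertion:

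$$r\star\mathcal A=\sum_{e,\sigma}r(e,\sigma)\,\mathcal P_{e+\sigma x_l}\,\mathcal A\,\mathcal P_{\sigma x_l}.\tag{1}$$

This multiplies the entry $(s,s+bq_l)$ by $\hat r(s,b)$. On the ideal gate, the term $(e,\sigma)$ is a Pauli error $e$, together with a reversal of the angle if $\sigma=1$. Successive actions compose by convolution.

Let $e^r=\sum_k r^{*k}/k!$ be the convolution exponential, whose transform is $e^{\hat r}$. For a function $u$ on $V$, let $\mathcal D(u)$ be the Pauli-diagonal map with eigenvalues $e^{\hat u(s)}$. Expanding the exponentials gives

$$\|e^r\star\mathcal R_l-\mathcal R_l\|_\diamond\le e^{\|r\|_1}-1,\qquad \|\mathcal D(u)-\mathrm{id}\|_\diamond\le e^{\|u\|_1}-1.\tag{2}$$

Our noise model is

$$\mathcal A_l=e^{r_l}\star\mathcal R_l\quad(1\le l\le L),\qquad \mathcal B_l=\mathcal D(u_l)\quad(0\le l\le L+1).\tag{3}$$

The coefficients $m=(u,r)$ are unknown, and no relation between $r_l$ and $u_l$ is assumed. We make three assumptions, with $K$ and $\Lambda$ known.

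- **(A1) Sparsity.** Every $e$ for which some $u_l(e)$ or $r_l(e,\sigma)$ is nonzero lies in an unknown set $\mathcal K\subset V$ with $|\mathcal K|\le K$.
- **(A2) Signs.** There is a known set $\mathcal K_0$, with $0\in\mathcal K_0\subseteq\mathcal K$, such that $u_l(e)\ge0$ for all $l$ and all $e\notin\mathcal K_0$.
- **(A3) Strength.** $\|u_0\|_1+\|u_{L+1}\|_1+\sum_{l=1}^L\max\{\|u_l\|_1,\|r_l\|_1\}\le2\Lambda$.

The sparse Pauli–Lindblad noise of Refs. [1,2] is the case $r_l(e,\sigma)=u_l(e)\delta_{\sigma,0}$ and $\mathcal K_0=\{0\}$, with $\Lambda$ the sum of all rates. Suppl. Mat. I shows that the model also covers angle-dependent Pauli errors, over-rotation, and twirled local noise such as amplitude damping.

## III. Structure-preserving probe circuits

### A. Reconstructing the target from probes

The noisy target is $\mathcal N=\mathcal B_{L+1}\mathcal A_L\cdots\mathcal A_1\mathcal B_0$. Probe $0$ has all gates off, and probe $j$ has only gate $j$ on:

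$$\mathcal N_0=\mathcal B_{L+1}\cdots\mathcal B_0,\qquad \mathcal N_j=\mathcal B_{L+1}\cdots\mathcal B_{j+1}\,\mathcal A_j\,\mathcal B_{j-1}\cdots\mathcal B_0 .$$

The ideal probes are $\mathrm{id}$ and $\mathcal R_j$, so all their entries are known classically. Our first result does not use the model (3).

**Theorem 1 (Transfer from probes to the target).** *Let $\mathcal A_l$ and $\mathcal B_l$ be arbitrary linear maps on $n$ qubits, with $\mathcal N_0$ invertible. Then*

$$\mathcal N=\mathcal N_L\,\mathcal N_0^{-1}\,\mathcal N_{L-1}\,\mathcal N_0^{-1}\cdots\mathcal N_0^{-1}\,\mathcal N_1.\tag{4}$$

*If $\|\mathcal N_0^{-1}-\mathrm{id}\|_\diamond\le\varepsilon_0$ and $\|\mathcal N_j-\mathcal R_j\|_\diamond\le\varepsilon_j$ for $1\le j\le L$, then*

$$\|\mathcal N-\mathcal U\|_\diamond\le(1+\varepsilon_0)^{L-1}\prod_{j=1}^L(1+\varepsilon_j)-1.\tag{5}$$

Since the maps are arbitrary, the theorem also applies to gates that have been corrected by signed insertions. The individual corrected gates may remain far from ideal. Only the $L+1$ complete probes must be close to ideal.

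### B. Probe spectra

Under the model (3), each probe entry is its ideal value times a positive factor. The logarithm of this factor is $F_0(s)=\sum_l\hat u_l(s)$ for probe $0$. For probe $j$ and $(s,b)\in E_j$, it is

$$F_j(s,b)=\hat r_j(s,b)+\sum_{l<j}\hat u_l(s+bq_j)+\sum_{l>j}\hat u_l(s).\tag{6}$$

We set $F_j=0$ outside $E_j$, and define the *probe spectrum* $y_j[m]$ as the function whose transform is $F_j$. It is linear in $m$, and

$$\mathcal N_0=\mathcal D(y_0[m]),\qquad \mathcal N_j=e^{y_j[m]}\star\mathcal R_j.\tag{7}$$

For $j\ge1$, call a set $\{e,e+q_j\}\times\mathbb F_2$ a *cell*. The cells partition $V\times\mathbb F_2$. A coefficient $u_l(e)$ or $r_j(e,\sigma)$ *belongs* to the cell containing $(e,0)$.

**Lemma 1 (Locality of the spectra).** *We have $y_0[m]=\sum_lu_l$. For $j\ge1$, the value of $|y_j[m]|$ at any point is at most the sum of the absolute values of the coefficients belonging to its cell.*

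By (A1), each spectrum thus has at most $4K$ nonzero values. It can therefore be learned without knowing $\mathcal K$.

## IV. Leveraging probes for noisy-device-enhanced simulation

### A. Motivating observations

#### Observation 1: NDE-CS learns an insertion rule

Let $X_{\mathbf P,k}$ be the noisy value of Clifford circuit $k$ under the insertion pattern $\mathbf P$. Let $a_k$ be its ideal value, and $g_{\mathbf P}$ the noisy value of the target. If the linear system of Ref. [1] is solved by the pseudoinverse, the output is

$$a^{T}X^+g=\sum_{\mathbf P}\big(a^{T}X^+\big)_{\mathbf P}\,g_{\mathbf P}.$$

This is a weighted sum of noisy target runs, with weights fixed by the simulable circuits alone, as in learning-based PEC [4]. We keep this form and change how the weights are found.

#### Observation 2: Fitting all insertion patterns is exponentially costly

Take one qubit in $|+\rangle$, apply $L$ gates $R_Z(\pi/4)$ with $8\mid L$, and measure $X$. The ideal value is $1$. Under invertible, angle-independent Pauli noise,

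$$g_{\mathbf P}=\sum_\pi c_\pi\lambda_\pi\chi_\pi(\mathbf P).$$

Here $\pi$ runs over the $2^{L-1}$ sequences in $\{X,Y\}^{L+1}$ that begin and end with $X$. The amplitudes satisfy $|c_\pi|=2^{-L/2}$, the noise factors $\lambda_\pi$ are nonzero, and the $\chi_\pi$ are distinct characters of the group of patterns.

A Clifford circuit with $a_k\neq0$ follows one sequence and has value $a_k\lambda_\pi\chi_\pi(\mathbf P)$. Since characters are orthogonal, the hypothesis of the theorem in Ref. [1] needs at least $2^{L-1}$ Clifford circuits. With $M_{\rm C}$ circuits, least squares over all patterns returns the sum of $c_\pi$ over the sequences covered, which is at most $M_{\rm C}2^{-L/2}$. The numerical results of Ref. [1] use few patterns, a regime outside that theorem.

#### Observation 3: Clifford data cannot reveal angle-dependent noise

In the same circuit, let each rotation be followed by a $Z$ error with probability $\gamma\sin^2 2\theta$. All Clifford-angle circuits are then noiseless, while every $g_{\mathbf P}$ is multiplied by $(1-2\gamma)^L$. Weights trained on Clifford circuits cannot remove this factor. One non-Clifford gate per training circuit exposes it and keeps the circuit simulable.

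### B. The probe-trained protocol

Fix $\varepsilon\in(0,1]$ and set $\eta=\varepsilon/(250LK)$. The notation $\tilde O$ hides factors polylogarithmic in $n$, $L$, $K$, $1/\varepsilon$, $1/\kappa$ and $e^\Lambda$.

#### Part I: Finding the relevant generators

We first estimate the probe spectra from measurements on the device.

**Lemma 2 (Learning the spectra).** *With $\tilde O(nLe^{4\Lambda}\kappa^{-2}\eta^{-2})$ probe shots, one can compute functions $\tilde y_0,\dots,\tilde y_L$ such that, with probability at least $0.98$,*

$$\operatorname{supp}\tilde y_j\subseteq\operatorname{supp}y_j[m],\qquad\|\tilde y_j-y_j[m]\|_\infty\le3\eta\qquad\text{for all } j.\tag{8}$$

Let $H=\mathcal K_0\cup\operatorname{supp}\tilde y_0$. For $j\ge1$, let $H_j$ be the union of all cells that meet $H\times\{0\}$ or $\operatorname{supp}\tilde y_j$.

#### Part II: Determining the insertion weights

Many noise models share the same spectra, and their sampling overheads can differ greatly. We select a cheap one by a linear program. Its variables are $m'=(u',r')$, with each $u'_l$ supported on $H$ and each $r'_j$ supported on $H_j$:

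$$\begin{aligned}\text{minimize}\quad&\ln\Gamma=\|u'_0\|_1+\|u'_{L+1}\|_1+\sum_{j=1}^L\|r'_j\|_1\\ \text{subject to}\quad&\|y_j[m']-\tilde y_j\|_\infty\le9\eta,\qquad 0\le j\le L.\end{aligned}\tag{9}$$

We correct gate $j$ of the target by $e^{-r'_j}$. We insert $\mathcal D(-u'_0)$ after preparation and $\mathcal D(-u'_{L+1})$ before readout. Let $\mathcal N'$ denote the corrected target.

To sample a correction $e^{-r}$, draw $k$ from the Poisson distribution with mean $\|r\|_1$. Then draw $k$ points independently with probability proportional to $|r|$. Insert the Paulis that Eq. (1) assigns to the sum of these points, and record the product of the signs of $-r$ at the points. With weight $e^{\|r\|_1}$, the average is exactly $\sum_k(-r)^{*k}/k!$. The two maps $\mathcal D$ are sampled in the same way, and the total weight is $\Gamma$.

#### Algorithmic summary

> **Algorithm 1: Probe-trained NDE-CS**
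>
> **Input:** the circuit, an input state $\rho$, an observable $O$, and $K,\Lambda,\mathcal K_0,\varepsilon,\delta$.
>
> 1. Run the $L+1$ probes and compute $\tilde y_0,\dots,\tilde y_L$.
> 2. Form $H$ and $H_1,\dots,H_L$, and solve the program (9).
> 3. Repeat $M_{\rm P}=\lceil 8e^{4\Lambda}\varepsilon^{-2}\ln(2/\delta)\rceil$ times: sample an insertion pattern, run the target once, and record the outcome times $\Gamma$ times the sampled sign.
> 4. **Return** the mean of the records.

### C. Theoretical analysis

**Theorem 2 (Polynomial-cost guarantee).** *Assume the model (3) with (A1)–(A3). Steps 1 and 2 use*

$$\tilde O\!\left(\frac{nL^3K^2e^{4\Lambda}}{\kappa^2\varepsilon^2}\right)\tag{10}$$

*shots and classical time $e^{4\Lambda}\,\mathrm{poly}(n,L,K,\Lambda,1/\kappa,1/\varepsilon)$. With probability at least $0.98$, they produce a correction with*

$$\Gamma\le e^{2\Lambda},\qquad\|\mathcal N'-\mathcal U\|_\diamond\le\varepsilon/2.$$

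*In that event, take any input $\rho$ that the device prepares and any $O$ with $\|O\|\le1$ that it measures. The output is within $\varepsilon$ of $\mathrm{Tr}[O\,\mathcal U(\rho)]$ with probability at least $1-\delta$.*

The overall failure probability can be reduced exponentially by repeating the algorithm and taking the median. In the noise setting of Refs. [1,2], the training circuits can all be Clifford.

**Corollary 1 (Clifford training).** *Suppose that $r_l(e,\sigma)=u_l(e)\delta_{\sigma,0}$ at every angle. Then the probes may be run with $\pi/2$ in place of $\theta_j$, and the bound (10) holds with $\kappa=1$. With probability at least $0.98$, the resulting correction satisfies the bounds of Theorem 2 for all $\boldsymbol\theta\in\mathbb R^L$ simultaneously.*

For general Pauli noise, the number of Clifford probes is optimal up to a factor of four.

**Proposition 1 (Number of probes).** *Suppose that any two angle-independent Pauli noise models that give the same channels on a fixed set of $M$ Clifford-angle circuits also give the same channel at every $\boldsymbol\theta$. Then $M\ge1+L/4$.*

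## V. Comparisons with earlier methods

### A. Comparisons with NDE-CS and TENL

| | Data required by the theorem | Noise | Conclusion |
|---|---|---|---|
| NDE-CS [1] | Exact values for $4^{nL}$ patterns, with exponentially many Clifford circuits in the worst case | Pauli, angle-independent | Exact value for a fixed input and observable |
| TENL [2] | Exact values on $4^L$ Clifford circuits | Preselected low-weight generators, angle-independent | Exact values for a fixed input and set of Paulis |
| Theorem 2 | $L+1$ circuits, with the finite number of shots in Eq. (10) | Unknown sparse generators of any weight, angle-dependent | Diamond-norm error $\varepsilon/2$ |

Both examples in Section IV A have $K=2$ and $\kappa=1/\sqrt2$ when the noise is dephasing. Algorithm 1 solves them at a cost polynomial in $L$ whenever $\Lambda=O(\log L)$. On the other hand, TENL can omit noise that does not affect its chosen observable, so its overhead may be below $e^{4\Lambda}$ on particular instances.

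### B. Comparisons with Monte Carlo simulation and PEC

Layerwise stabilizer Monte Carlo uses of order $\varepsilon^{-2}\prod_l(|\sin\theta_l|+|\cos\theta_l|)^2$ samples [1]. This equals $2^L\varepsilon^{-2}$ at $\theta_l=\pi/4$. For these angles, Algorithm 1 runs in polynomial time if $K$ is polynomial and $\Lambda=O(\log L)$. Such circuits are universal, so no classical algorithm can match this in general unless BPP = BQP.

The target stage has the overhead of PEC with known rates [8]. By the standard distinguishability argument [16], this overhead is necessary if the input state is unknown. Consider $Z$ rotations on one qubit with total dephasing rate $\Lambda$, and inputs $(I\pm2\varepsilon X)/2$ with $\varepsilon\le1/4$. For any angles and insertions, the two outputs have opposite Bloch vectors of length $2\varepsilon e^{-2\Lambda}$. Distinguishing them takes $\Omega(e^{4\Lambda}/\varepsilon^2)$ runs.

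## VI. Conclusions and Discussions

We have shown that single-rotation probes give a complete training set for noisy-device-enhanced simulation. Their number is linear in the number of rotations, and they reveal angle-dependent noise that Clifford circuits miss. For sparse noise, they give a worst-case guarantee at polynomial training cost, apart from the factor $e^{4\Lambda}$ that also governs the target stage.

The results have limits. Training varies the preparation and readout bases, whereas Refs. [1,2] keep the input fixed. The noise of a gate may depend on its own angle but not on other angles, and temporal correlations are excluded. Theorem 2 needs the form (3) and sparsity, although Theorem 1 needs neither. The polynomial in Eq. (10) is a worst-case bound that we have not optimized, and we report no numerical tests.

A natural next step is to switch on several neighboring rotations in each probe, which may extend the method to crosstalk and finite memory.

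# Supplementary Material

## I. Noise processes covered by the model

Successive contributions to the noise add their coefficients, so the following processes can be combined.

*Pauli errors.* The channel $w\,\mathrm{id}+(1-w)\mathcal P_e$ with $w=(1+e^{-2\gamma})/2$ equals $\mathcal D(\gamma\delta_e-\gamma\delta_0)$. Placed after rotation $l$, it adds $\gamma$ to $r_l(e,0)$ and $-\gamma$ to $r_l(0,0)$. Placed before the rotation, the positive term is at $(e,\langle e,q_l\rangle)$ instead. The generators and rates may be any functions of the angle.

*Over-rotation.* Replace $\theta_l$ by $\theta_l+\alpha$ with $|\alpha|\le\kappa/2$. Each nonzero entry is multiplied by $1$, $\cos(\theta_l+\alpha)/\cos\theta_l$ or $\sin(\theta_l+\alpha)/\sin\theta_l$. These factors lie within $|\alpha|/\kappa\le1/2$ of $1$ and depend only on $\langle s,q_l\rangle$ and $b$. Their logarithm is therefore the transform of a function on $\{0,q_l\}\times\mathbb F_2$ with $\ell_1$-norm $O(|\alpha|/\kappa)$.

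*Non-Pauli noise.* Suppose that requesting the angle $\phi$ produces $\mathcal E^{(\phi)}\mathcal R_l(\phi+\alpha(\phi))$. Here $\mathcal E^{(\phi)}=\mathcal E^{(-\phi)}$ is any channel and $\alpha$ is odd. Following randomized compiling [17], apply a uniformly random $\mathcal P_e$ before and after the gate, and request the angle $(-1)^{\langle e,q_l\rangle}\phi$. The average is $\mathcal R_l(\phi+\alpha(\phi))$ followed by the Pauli twirl of $\mathcal E^{(\phi)}$.

If $\mathcal E^{(\phi)}$ is a tensor product of weak channels on known blocks of bounded size, its twirl has positive eigenvalues. It then equals $\mathcal D(u)$, with $u$ supported on Paulis within single blocks. Some of these coefficients may be negative, so we include those Paulis in $\mathcal K_0$.

## II. Proofs of Theorem 1 and Lemma 1

*Proof of Theorem 1.* Put $\mathcal S_j=\mathcal B_{j-1}\cdots\mathcal B_0$. Since $\mathcal N_0$ is invertible, so is every $\mathcal B_l$. Cancelling the factors that follow gate $j$ gives

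$$\mathcal N_0^{-1}\mathcal N_j=\mathcal S_{j+1}^{-1}\mathcal A_j\mathcal S_j .$$

The product of these maps telescopes:

$$(\mathcal N_0^{-1}\mathcal N_L)\cdots(\mathcal N_0^{-1}\mathcal N_1)=\mathcal S_{L+1}^{-1}\mathcal A_L\cdots\mathcal A_1\mathcal B_0 .$$

Multiplying on the left by $\mathcal N_0=\mathcal B_{L+1}\mathcal S_{L+1}$ proves Eq. (4).

Now write each of the $2L-1$ factors in Eq. (4) as its ideal unitary channel plus an error, and expand. The term with no errors is $\mathcal U$. The diamond norm is submultiplicative and equals $1$ on channels, so the remaining terms are bounded by the right side of Eq. (5). ∎

*Proof of Lemma 1.* The claim for $y_0$ follows from the definition of $F_0$. For $j\ge1$, the expression (6), extended to all $(s,b)$, is the transform of a function $g_j$. This function is the sum of $r_j$, the coefficients $u_l(e)$ placed at $(e,\langle e,q_j\rangle)$ for $l<j$, and the coefficients $u_l(e)$ placed at $(e,0)$ for $l>j$. Each coefficient is placed in the cell to which it belongs.

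The indicator function of $E_j$ is

$$\tfrac34-\tfrac14(-1)^{\langle q_j,s\rangle}+\tfrac14(-1)^b+\tfrac14(-1)^{\langle q_j,s\rangle+b}.$$

It is the transform of a function $M_j$ supported on the subgroup $\{0,q_j\}\times\mathbb F_2$, with $|M_j|\le1$. Hence $y_j[m]=M_j*g_j$. The cells are the cosets of this subgroup, and the bound follows. ∎

## III. Proof of Lemma 2

**Step 1: Measuring an entry.** Fix $j\ge1$ and $(s,b)\in E_j$. Prepare a uniformly random state from a product eigenbasis of $W_{s+bq_j}$, run probe $j$, and measure $W_s$. In the laboratory frame, this is again a Pauli measurement. Multiply the outcome by the input eigenvalue and divide by the ideal entry of $\mathcal R_j$.

The result has absolute value at most $1/\kappa$ and mean $\mu=e^{F_j(s,b)}$. By (A3), $e^{-2\Lambda}\le\mu\le e^{2\Lambda}$. Probe $0$ is treated in the same way. Outside $E_j$, we have $F_j=0$ and no measurement is needed.

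**Step 2: Estimating the logarithm.** Put $B=2\Lambda+2$ and $p=\lceil\log_2(8/\eta)\rceil$. Take independent means $\mu_0,\dots,\mu_p$ of $N$ shots each, and define

$$Y=\ln\mu_0+\sum_{k=1}^p\frac{(-1)^{k+1}}{k}\prod_{i=1}^k\Big(\frac{\mu_i}{\mu_0}-1\Big).$$

We clip $Y$ to $[-B,B]$, and set $Y=0$ if $\mu_0\le0$.

Call batch $i$ good if $|\mu_i/\mu-1|\le1/8$. By Hoeffding's inequality, a batch fails to be good with probability at most

$$\beta=2\exp(-N\kappa^2e^{-4\Lambda}/128).$$

Conditioning on all batches being good changes $\mathbb E Y$ by at most $2B(p+1)\beta$. Under this conditioning, the batches remain independent. They have a common mean $\mu^\circ\in[7\mu/8,9\mu/8]$ with $|\mu^\circ-\mu|\le2\beta/\kappa$. Also $|\mu_i/\mu_0-1|\le2/7$, so no clipping occurs.

Given $\mu_0$, the conditional mean of $Y$ is $\ln\mu_0$ plus the degree-$p$ Taylor polynomial of $\ln(1+\xi)$ at $\xi=\mu^\circ/\mu_0-1$. Since $|\xi|\le2/7$, this mean is within $2^{-p}$ of $\ln\mu^\circ$. Altogether,

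$$|\mathbb E Y-\ln\mu|\le2^{-p}+\beta\,\big[2B(p+1)+3e^{2\Lambda}/\kappa\big].$$

The right side is at most $\eta/4$ for some $N=\tilde O(e^{4\Lambda}/\kappa^2)$. Thus $\tilde O(e^{4\Lambda}/\kappa^2)$ shots give an estimate of any value of $F_j$ that is bounded by $B$ and has bias at most $\eta/4$.

**Step 3: Recovering the spectrum.** Fix $j$ and write $y=y_j[m]$. After a linear relabeling of frequencies,

$$F_j(x)=\sum_{\omega\in\mathbb F_2^d}y(\omega)(-1)^{\omega\cdot x},\qquad d\le2n+1.$$

By Lemma 1 and (A1), $y$ has at most $4K$ nonzero values.

Let $T=2^t$ and choose a uniformly random $d\times t$ binary matrix $A$. Let $a_0=0$, and let $a_1,\dots,a_d$ be the unit vectors. For $z\in\mathbb F_2^t$,

$$G_i(z):=\frac1T\sum_{v\in\mathbb F_2^t}(-1)^{z\cdot v}F_j(Av+a_i)=\sum_{\omega:\,A^T\omega=z}y(\omega)(-1)^{\omega\cdot a_i}.$$

Replace each value of $F_j$ by an independent estimate from Step 2, and call the result $\tilde G_i(z)$. Its bias is at most $\eta/4$. By Hoeffding's inequality, it deviates from its mean by more than $\eta/2$ with probability at most $2\exp(-T\eta^2/8B^2)$.

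Choose $T=\Theta\big(B^2\eta^{-2}\ln(nLB/\eta)\big)$ with a sufficiently large constant, so that in particular $T\ge\eta^{-2}$. A union bound over $j$, $i$ and $z$ shows that, with probability at least $0.99$, all $|\tilde G_i(z)-G_i(z)|\le\eta$.

Two distinct frequencies have the same image under $A^T$ with probability $1/T$. The probability of any such collision within the support of any of the $L+1$ spectra is at most $(L+1)\,8K^2/T<0.01$.

Assume that both good events occur. Each $z$ then corresponds to at most one frequency $\omega$ in the support of $y$.

- If $|\tilde G_0(z)|>2\eta$, such a frequency exists and $|y(\omega)|>\eta$. Every $\tilde G_i(z)$ then has the correct sign. Comparing its sign with that of $\tilde G_0(z)$ gives the bit $\omega_i$. We set $\tilde y_j(\omega)=\tilde G_0(z)$.
- If $|\tilde G_0(z)|\le2\eta$, any corresponding frequency has $|y(\omega)|\le3\eta$.

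We set all other values of $\tilde y_j$ to zero. This proves Eq. (8). At most $(L+1)(2n+2)T$ estimates are used, which gives the stated number of shots. The sums $\tilde G_i$ are computed by fast Walsh–Hadamard transforms. ∎

## IV. Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* Substituting $\eta=\varepsilon/(250LK)$ into Lemma 2 gives Eq. (10). Assume from now on that Eq. (8) holds.

**Size of the program.** By Eq. (8), Lemma 1 and (A1), we have $H\subseteq\mathcal K$. Likewise, every cell in $H_j$ meets $\mathcal K\times\{0\}$. Outside $H$ for $j=0$, and outside $H_j$ for $j\ge1$, both $y_j[m']$ and $\tilde y_j$ vanish. The program (9) therefore has $O(LK)$ variables and nontrivial constraints, and is solvable in polynomial time.

**Feasibility and overhead.** Let $m^\circ$ be the true model with each $u_l$ restricted to $H$ and each $r_j$ restricted to $H_j$. If $e\notin H$, then $e\notin\mathcal K_0$ and $\tilde y_0(e)=0$. Hence (A2) and Eq. (8) give

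$$\sum_l|u_l(e)|=\sum_lu_l(e)=y_0[m](e)\le3\eta.\tag{11}$$

We check the constraints for $m^\circ$ in three cases.

- For $j=0$, the spectrum $y_0[m^\circ]$ equals $y_0[m]$ on $H$ and vanishes elsewhere. It is thus within $3\eta$ of $\tilde y_0$.
- For $j\ge1$ and a cell outside $H_j$, both $y_j[m^\circ]$ and $\tilde y_j$ vanish.
- For $j\ge1$ and a cell inside $H_j$, no coefficient of $r_j$ belonging to the cell was removed. Coefficients $u_l(e)$ were removed for at most two Paulis $e$. Lemma 1, applied to $m-m^\circ$, and Eq. (11) bound the change in $y_j$ by $6\eta$. The distance to $\tilde y_j$ is therefore at most $9\eta$.

So $m^\circ$ is feasible. Its objective is at most $2\Lambda$ by (A3), and hence the optimum satisfies $\Gamma\le e^{2\Lambda}$.

**Bias.** Let $m'$ be the optimum and put $z_j=y_j[m-m']$. By linearity, Eq. (8) and the constraints, $\|z_j\|_\infty\le12\eta$. The function $z_0$ is supported on $\mathcal K$. For $j\ge1$, $z_j$ is supported on the at most $K$ cells that meet $\mathcal K\times\{0\}$. Therefore

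$$\|z_0\|_1\le12K\eta,\qquad\|z_j\|_1\le48K\eta .$$

Consider the maps $\mathcal A'_l=e^{r_l-r'_l}\star\mathcal R_l$ and $\mathcal B'_l=\mathcal D(u_l-u'_l)$. Their target is exactly $\mathcal N'$. By Eq. (7), their probes are $\mathcal D(z_0)$ and $e^{z_j}\star\mathcal R_j$. These corrected probes enter only the analysis and are never run.

Since $\mathcal D(z_0)^{-1}=\mathcal D(-z_0)$, Eq. (2) lets us apply Theorem 1 with $\varepsilon_j=e^{\|z_j\|_1}-1$ for $0\le j\le L$. We obtain

$$\|\mathcal N'-\mathcal U\|_\diamond\le\exp\Big[(L-1)\|z_0\|_1+\sum_{j=1}^L\|z_j\|_1\Big]-1\le e^{60LK\eta}-1=e^{0.24\varepsilon}-1\le\frac\varepsilon2 .$$

**Statistical error.** The records in step 3 are independent and lie in $[-\Gamma,\Gamma]$. Their mean is $\mathrm{Tr}[O\,\mathcal N'(\rho)]$, which is within $\varepsilon/2$ of the ideal value. By Hoeffding's inequality, their average deviates from this mean by more than $\varepsilon/2$ with probability at most $2\exp(-M_{\rm P}\varepsilon^2/8\Gamma^2)\le\delta$. ∎

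*Proof of Corollary 1.* Under the hypothesis, the functions $F_j$ do not depend on the angles, and $F_j(s,0)=F_0(s)$. Values with $b=0$ can therefore be measured on probe $0$. Values with $b=1$ can be measured on probe $j$ at angle $\pi/2$. In both cases the ideal entry is $\pm1$, so Lemma 2 holds with $\kappa=1$.

The program (9) and the functions $z_j$ do not involve $\boldsymbol\theta$, while Eqs. (2) and (7) hold at every angle. The bias bound above thus holds for all $\boldsymbol\theta$ at once. ∎

## V. Proof of Proposition 1

Start from depolarizing channels at the input and after each gate, with all eigenvalues and all Pauli error probabilities positive. Perturb their log-eigenvalues by functions $h_0,\dots,h_L$ on $V$ with $h_l(0)=0$. Every sufficiently small perturbation gives valid Pauli channels.

A Clifford circuit carries each nonidentity Pauli along a single path. Its noisy channel is unchanged exactly when the $h_l$ sum to zero along each of these paths. The $M$ circuits thus impose at most $M(4^n-1)$ linear conditions.

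Put $w_j=\sum_{l<j}h_l$. The functions $w_1,\dots,w_{L+1}$ are free coordinates on the space of perturbations. Agreement at all angles includes agreement on the Clifford probes, which by Eq. (6) requires

$$w_{L+1}=0,\qquad w_j(s)=w_j(s+q_j)\quad\text{whenever }\langle s,q_j\rangle=1,\ \ 1\le j\le L.$$

For each $j$, there are $4^{n-1}$ disjoint pairs $\{s,s+q_j\}$ of this kind. These requirements are therefore $4^n-1+L\,4^{n-1}$ independent linear conditions. By hypothesis they follow from the conditions imposed by the $M$ circuits. Hence $M(4^n-1)\ge4^n-1+L\,4^{n-1}$, which gives $M\ge1+L/4$. ∎
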